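# Universality Classes of Barrier Crossing for Active Particles in a Multidimensional Double Well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without thermal noise, an active particle can leave a potential well only if its speed exceeds a threshold. We determine how the mean crossing time $\tau$ diverges as the excess speed $\epsilon$ vanishes, for double wells of no special symmetry in any dimension $d\ge2$. For active Brownian particles we prove a variational formula for $\log\tau$ that holds in every such landscape. We then identify two classes of landscapes, each stable under perturbation. If a saddle of the force magnitude sets the threshold, $\log\tau$ diverges as $\epsilon^{-1/2}$ for run-and-tumble particles and as $\epsilon^{-3/2}$ for active Brownian particles, and we obtain both amplitudes exactly. If the threshold is not a critical value of the force magnitude, which is impossible in one dimension, the first law generically becomes $\epsilon^{-1/2}\log(1/\epsilon)$ and the second becomes the Vogel–Fulcher–Tammann law $1/\epsilon$. Shearing the quartic double well takes it from one class to the other.

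---

A self-propelled particle exerts a bounded force [1], so at zero temperature a steep enough well holds it forever. Basu, Majumdar and Rosso [2] studied the resulting ergodicity breaking for a run-and-tumble particle (RTP) in a one-dimensional quartic double well. At a distance $\epsilon$ from the threshold they found $\log\tau\propto\epsilon^{-1/2}$, a Vogel–Fulcher–Tammann (VFT) law with exponent $1/2$ in place of $1$. Their calculation, like that of the exact first-passage times in Ref. [3], relies on the solvability of the two-state model on a line.

Much less is known in higher dimensions. For an active Brownian particle (ABP) in a separable planar potential, Root *et al.* [4] obtained $\log\tau\propto\epsilon^{-3/2}$ from an approximate survival argument supported by simulations, and proposed this exponent as universal for escape in a potential. Large-deviation theories of active escape use another small parameter, such as a weak thermal noise [5] or a short persistence time [6]. For general bounded noise, the codimension-one bifurcations of trapping regions have been classified on surfaces [7], and escape times near bifurcations have been estimated for random maps [8].

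In this Letter we treat both particles in general landscapes, at fixed persistence time. We extend the law of Ref. [2] to any dimension, and we prove the exponent of Ref. [4] and correct its amplitude. We also show that both laws fail on an open set of potentials, and we find the laws that replace them.

The position $x\in\mathbb R^d$, $d\geq 2$, obeys

$$\dot x=-\nabla U(x)+v\,n(t),\qquad |n|=1. \tag{1}$$

For the RTP, $n$ is redrawn uniformly at rate $\gamma$. For the ABP, $n$ diffuses on the unit sphere with generator $D\Delta$. By a double well we mean a smooth $U$ with nondegenerate critical points and exactly two local minima $A$ and $B$, such that $U$ and the force magnitude $F=|\nabla U|$ diverge at infinity. We write $H$ for the Hessian of $U$.

*Non-ergodic regime:* To any path $x(t)$ we associate the swim velocity needed to follow it and the unused speed, or slack,

$$u=\dot x+\nabla U(x),\qquad s=v-|u|. \tag{2}$$

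As usual for bounded noise [7], trapping is a question of control. The threshold is

$$v_c=\inf_{A\to B}\ \sup_t|u(t)|, \tag{3}$$

where the infimum runs over paths of any duration. The inequality $\dot U\le F(|u|-F)$ shows that $v_c>0$. It also shows that paths with $|u|\le v_c+1$ cannot leave a large sublevel set $\mathcal K$ of $U$.

Fix balls $\mathcal A$ and $\mathcal B$ centred at the minima, on which $F\le v_c/2$. Let $\tau$ be the mean time to reach $\mathcal B$ from any position in $\mathcal A$ and any orientation. For $v<v_c$ the particle never arrives. For $v>v_c$, $\tau$ is finite [see Appendix A]. We study the limit $\epsilon=v-v_c\downarrow0$. The symbol $\sim$ means that the ratio tends to one, and $c,C$ are positive constants independent of $\epsilon$.

*Barrier crossing:* Our first result is that, for an ABP in every double well,

$$\log\tau_{\rm ABP}\sim\frac{(d-1)^2Dv_c}{8}\,I(v),\qquad I(v)=\inf_{A\to B}\int\frac{dt}{v-|\dot x+\nabla U(x)|}. \tag{4}$$

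The infimum is over paths with $\sup|u|<v$, and we call the integral the action. The proof is in Appendix B. For $d=2$, the cost $Dv/8s$ per unit time is the known edge singularity of the rate function of a free ABP [9], and actions built on the free rate function were used for fast reorientation in Ref. [6]. Equation (4) shows that closeness to the threshold alone makes such a description exact. One always has $I\ge c/\epsilon$, so the divergence is never slower than the VFT law.

*Bottleneck class:* Let $x^*$ be a critical point of $F$ with $v_*=F(x^*)>0$, and put $n^*=\nabla U(x^*)/v_*$. Since $\nabla F=H\nabla U/F$, we have $H(x^*)n^*=0$. Write $x-x^*=zn^*+y$ with $y\perp n^*$, and let $q(z,y)$ be the quadratic part of $F$ at $x^*$. We call $x^*$ a bottleneck if three conditions hold.

1. The form $q(0,y)$ is positive definite, and $\min_yq(z,y)=-bz^2$ with $b>0$. Near $x^*$ the set $\{F<v_*\}$ then has a lower lobe ($z<0$) and an upper lobe ($z>0$).
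2. Paths with $\sup|u|<v_*$ lead from $A$ to the lower lobe, and from the upper lobe to $B$.
3. A smooth hypersurface $\Gamma$ through $x^*$ separates $A$ from $B$. Its unit normal $\nu$, pointing to the side of $B$, satisfies $\nu\cdot\nabla U\ge v_*+c|x-x^*|^2$ on $\Gamma\cap\mathcal K$.

Then $v_c=v_*$ and [see Appendix C]

$$\log\tau_{\rm ABP}\sim\frac{\pi(d-1)^2Dv_c}{4\sqrt b\;\epsilon^{3/2}}. \tag{5}$$

If the potential also confines transversally, meaning that $H(x^*)$ is positive definite on the vectors $y$, then

$$\log\tau_{\rm RTP}\sim\frac{\pi\gamma}{\sqrt{b\epsilon}}. \tag{6}$$

In our notation the planar estimate of Ref. [4] is $\pi^3Dv_c/(16\sqrt b\,\epsilon^{3/2})$, which exceeds Eq. (5) by a factor $\pi^2/4$. That estimate holds the orientation between fixed absorbing angles, whereas a crossing constrains only the time-averaged misalignment.

*Traverse class:* Suppose now that $v_c$ is a regular value of $F$, that is,

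$$\nabla F\ne0\quad\text{wherever}\quad F=v_c. \tag{7}$$

This never happens on a line, where $v_c$ is the steepest uphill slope. Under condition (7) alone, we prove in Appendix D that

$$\frac c\epsilon\le\log\tau_{\rm ABP}\le\frac C\epsilon. \tag{8}$$

The ABP thus obeys the VFT law with its standard exponent. For the RTP we prove

$$c\,\frac{\log(1/\epsilon)}{\sqrt\epsilon}\le\log\tau_{\rm RTP}\le C\,\frac{\log(1/\epsilon)}{\sqrt\epsilon}. \tag{9}$$

The lower bound in Eq. (9) uses one more condition, which holds for generic $U$:

**(G)** At $v=v_c$, no nonconstant solution of Eq. (1) with fixed $n$ has $n\cdot\dot x=0$ throughout a time interval.

Here the critical step is not a slow climb. The particle slides across a slope at finite speed while swimming at right angles to its motion, like a swimmer crossing a river. It must track a turning direction with angular accuracy $\sqrt\epsilon$ for a time of order one. An RTP can do so only by tumbling of order $\epsilon^{-1/2}$ times. The rare event is therefore a burst of tumbles, whereas at a bottleneck it is a long period with almost none.

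*Sheared double well:* Both classes occur in the planar family

$$U=W(x_1-\mu x_2)+\tfrac12kx_2^2,\qquad W(\chi)=\tfrac14(\chi^2-a^2)^2, \tag{10}$$

with $k>0$, $\mu\ge0$, $A=(-a,0)$ and $B=(a,0)$. Here $F^2=W'^2+(kx_2-\mu W')^2$ and $\det H=kW''$. A critical point of $F$ with $F>0$ has $H\nabla U=0$, which forces $W''=0$ and $kx_2=\mu W'$. The only positive critical value is thus $v_*=2a^3/3\sqrt3$.

The set $\{F<v_*\}$ has three components, separated at $\chi=\pm a/\sqrt3$. Slow paths inside a component have $|u|<v_*$. The left component contains $A$, and the middle one contains points from which the gradient flow leads to $B$. These two components touch at a point $x^*$ where $n^*=(1,0)$ and

$$q=\sqrt3\,a\left[\mu_c^2y^2-(z-\mu y)^2\right],\qquad \mu_c=\frac{\sqrt3\,k}{2a^2}. \tag{11}$$

For $\mu=0$, take $\Gamma=\{z=-\theta y^2/2\}$ with $\theta>0$ small. On $\Gamma\cap\mathcal K$ we have $\nu\cdot\nabla U=v_*+[\theta k+O(\theta^2)]y^2$, so $x^*$ is a bottleneck. By stability it remains one for small $\mu$, and Eqs. (5) and (6) hold with $b=\sqrt3a/(1-\mu^2/\mu_c^2)$. At $\mu=0$ we have $b\epsilon\simeq3\sqrt3\,v(a_c-a)$, where $a_c=(3\sqrt3v/2)^{1/3}$. Equation (6) then coincides with the law $\pi\gamma\,3^{-3/4}[v(a_c-a)]^{-1/2}$ of Ref. [2].

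For $\mu>\mu_c$, take $w=(-\delta,-1)$ with $\delta>0$ small. Then $q(w)<0$, $w\cdot\nabla U(x^*)<0$, and $\chi$ increases along $w$. A short segment through $x^*$ in this direction therefore joins the left component to the middle one while going downhill. Following it with a small velocity $\theta w$ requires

$$|u|^2=F^2+2\theta\,w\cdot\nabla U+\theta^2|w|^2<v_*^2. \tag{12}$$

Hence $0<v_c<v_*$, and condition (7) holds. In particular, the particle can cross even when every route passes through a point where the force exceeds its propulsion.

Condition (G) holds as well. The polynomial $n\cdot\nabla U=(n_1-\mu n_2)W'+kn_2x_2$ is constant on a segment perpendicular to $n$ only if $(n_1-\mu n_2)(n_2+\mu n_1)=0$ and $n_1n_2=0$, which is impossible for $\mu>0$. Thus Eqs. (8) and (9) apply for all $\mu>\mu_c$. Adding harmonic coordinates gives examples of condition (7) in every $d>2$.

*Conclusions:* The divergence of the crossing time depends on the geometry of the landscape as well as on the reorientation dynamics. One-dimensional models show only the bottleneck class, while the traverse class is equally robust and obeys different laws. We have not shown that the two classes exhaust all generic potentials, although Eq. (4) covers any remaining case for the ABP. Equations (8) and (9) fix the order of $\log\tau$ but not a limiting amplitude, and the prefactors of $\tau$ remain open.

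## Appendix A: Renewal bounds and the optimal path

Let $L$ bound $\|H\|$ on a ball containing $\mathcal K$. A *crossing* is a path from a point in or close to $\mathcal A$ to one in or close to $\mathcal B$. It extends to $A$ and $B$ by slow segments of bounded duration with $|u|\le3v_c/4$. It therefore has $\sup|u|\ge v_c$ and action at least $I-C$.

*Steering.* Fix $r$ and $T_0$, and take a path with $|u|\le v$ and duration in $[1,T_0]$. Start either particle at its initial point, with any orientation. With probability at least $c(r,T_0)$, the particle ends within $r$ of the endpoint, with orientation within $r$ of any prescribed one.

To see this, average $u$ over the cells of a fine time grid. Write each average as $v(n_++n_-)/2$ with unit vectors $n_\pm$, and use each vector for half a cell. With probability bounded below, $n(t)$ stays close to this schedule outside short turning intervals. Gronwall's inequality gives the claim.

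*Renewal.* The gradient flow converges to $A$ or $B$ from a dense set of points. Every point of $\mathcal K$ can thus be steered into $\mathcal A\cup\mathcal B$ with $|u|\le v_c/2$, in a time that is bounded by compactness. Hence, from any state,

$$\Pr[\text{no visit to }\mathcal A\cup\mathcal B\text{ during a time }t]\le Ce^{-ct}. \tag{A1}$$

We use two standard bounds [10]. If the particle reaches $\mathcal B$ within a time $T$ with probability at least $P$ from every state in $\mathcal A$, repeated attempts give

$$\tau\le C(T+1)/P. \tag{A2}$$

In particular, $\tau<\infty$ for $v>v_c$. Conversely, cut time into windows of length $\eta$. Suppose that arrival forces an event attached to some window that has already begun, and that each such event has probability at most $P\ll1$. Arrival by time $t$ then has probability at most $(1+t/\eta)P$, so

$$\tau\ge c\eta/P. \tag{A3}$$

*Optimal path.* First minimize the action under the extra constraint $s\ge s_1$, with $s_1$ small. The controls form a compact convex set, the integrand is convex in $u$, and the duration is at most $v$ times the action. A minimizer therefore exists and obeys Pontryagin's principle [11]. That is, there are a nonzero solution of $\dot p=Hp$ and a number $\lambda_0\in\{0,1\}$ such that $u$ maximizes $p\cdot(u-\nabla U)-\lambda_0/s$, and the maximum is zero.

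It follows that $u$ is parallel to $e=p/|p|$, and that $s$ is $(\lambda_0/|p|)^{1/2}$ truncated to $[s_1,v]$. Thus $\log s$ is Lipschitz, and the action is at least $c/\min s$. The minimal action stays bounded as $s_1\downarrow0$, so the constraint eventually becomes inactive and $\lambda_0=1$. We obtain a minimizer of $I$, of duration $T\le vI$, with

$$u=(v-s)e,\qquad \dot e=He-\lambda e,\qquad u\cdot\dot x=(v-s)s, \tag{A4}$$

where $\lambda=e\cdot He$. Moreover $\dot s=-\lambda s/2$ wherever $s<v$, and $s=v/2$ at both ends. Equation (3) gives $s_{\min}\le\epsilon$, so

$$I\ge c/s_{\min}\ge c/\epsilon. \tag{A5}$$

Cut this path into unit windows. For fixed $s_0>0$,

$$\#\{\text{windows with }\max s\ge s_0\}\le C(s_0). \tag{A6}$$

Indeed, $s\ge cs_0$ throughout such a window. By adding a linear function of time we can move its endpoint by any vector shorter than $r=c's_0$, while at most doubling its action. If the path returned within $r$ of that endpoint after a time longer than $C/s_0$, erasing the loop would lower the action. Covering $\mathcal K$ by cells of diameter $r$ proves Eq. (A6).

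## Appendix B: Derivation of the variational formula

Set $\kappa=(d-1)^2D/8$.

*Smoothing a trajectory.* Consider a trajectory of either particle on a short window $[0,\eta]$. Among nonzero solutions of $\dot p=H(x(t))p$, choose one that maximizes

$$\frac{\int p\cdot n\,dt}{\int|p|\,dt}=:1-\Delta,$$

and put $e=p/|p|$. Then $|\dot e|\le L$ and

$$\frac1\eta\int_0^\eta(1-n\cdot e)\,dt=\frac1{2\eta}\int_0^\eta|n-e|^2dt\le e^{L\eta}\Delta. \tag{B1}$$

Stationarity of the ratio gives $\int p'\cdot[(1-\Delta)e-n]\,dt=0$ for every solution $p'$. Define $\xi$ by

$$\dot\xi=-H\xi+v[(1-\Delta)e-n],\qquad\xi(0)=0.$$

Integrating $d(p'\cdot\xi)/dt$ shows that $\xi(\eta)=0$, and Eq. (B1) gives $|\xi|\le C\eta\sqrt\Delta$. The smoothed path $x+\xi$ thus has the same endpoints as $x$. Its swim velocity and slack are

$$u=v(1-\Delta)e+O(\eta^2\Delta),\qquad s=v\Delta\,[1+O(\eta^2)]. \tag{B2}$$

*Probability of a small slack.* For the ABP, let $\delta$ be the minimum of the left side of Eq. (B1) over all $L$-Lipschitz unit curves $e$. It is positive almost surely. By isotropy and the Markov property, its values $\delta_j$ in successive windows are independent and identically distributed.

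For a fixed curve $e$, the misalignment $\zeta=1-n\cdot e$ obeys

$$d\zeta=[(d-1)D(1-\zeta)-n\cdot\dot e]\,dt+dM,\qquad d\langle M\rangle=2D\zeta(2-\zeta)\,dt, \tag{B3}$$

where $M$ is a martingale and $|n\cdot\dot e|\le L\sqrt{2\zeta}$. Suppose that $\int_0^\eta\zeta\,dt\le\eta\rho$. Then $\langle M\rangle_\eta\le4D\eta\rho$, and $\zeta\le\sqrt\rho$ at some time $t\ge(1-\sqrt\rho)\eta$. At that time Eq. (B3) gives $M_t\le-(d-1)D\eta+O(\sqrt\rho)$.

A continuous martingale reaches $-m$ while $\langle M\rangle\le V$ with probability at most $e^{-m^2/2V}$ [12]. The event therefore has probability at most $\exp[-(1-o(1))\kappa\eta/\rho]$ as $\rho\to0$.

A set of $\exp(C\rho^{-2/3})$ of the curves $e$ approximates all the others uniformly within $\rho^{2/3}$. Passing to an approximant changes $\rho$ by a factor $1+O(\rho^{1/6})$. A union bound yields

$$\Pr[\delta\le\rho]\le\exp[-(1-o(1))\kappa\eta/\rho]. \tag{B4}$$

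*Lower bound on $\tau$.* Call window $j$ easy if $\delta_j\ge\rho_0$. Put $Y_j=0$ for easy windows and $Y_j=\eta/\delta_j$ otherwise. By Eq. (B4), for every $\theta<1$,

$$\mathbb E\,e^{\theta\kappa Y_j}\to1\quad\text{as }\rho_0\to0. \tag{B5}$$

Smooth all the windows of a crossing. Easy windows then have slack at least $c\rho_0$. Cover $\mathcal K$ by cells of diameter $c'\eta\rho_0$. Redirect the first easy window to the last window endpoint lying in the same cell as its own, and erase the windows in between. Repeat from that endpoint. At most one easy window per cell survives, so Eqs. (B1) and (B2) give

$$vI\le(1+C\eta)\sum_jY_j+C(\eta,\rho_0). \tag{B6}$$

Take $N=\lceil mI\rceil$, and consider the window containing the last visit to $\mathcal A$ before arrival. Either the particle avoids both balls during the next $N$ windows, or Eq. (B6) holds with a sum over $N+1$ consecutive windows.

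For a given starting window, the first event has probability at most $Ce^{-\kappa vI}$ if $m$ is large, by Eq. (A1). Now choose $\rho_0$ so that $(\mathbb Ee^{\theta\kappa Y})^{N+1}\le e^{\eta I}$. By Markov's inequality, the second event has probability at most

$$C(\eta,\rho_0)\exp\left[\eta I-\frac{\theta\kappa vI}{1+C\eta}\right].$$

We apply Eq. (A3) and let $\epsilon\to0$, then $\eta\to0$ and $\theta\to1$. This gives $\log\tau\ge(1-o(1))\kappa vI$.

*Upper bound on $\tau$.* Let $\bar x$ be the optimal path, with associated quantities $\bar u,s,e,p$. Fix a small $\alpha>0$. We say that the particle is on track if $\xi=x-\bar x$ and $n$ satisfy

$$|\xi|\le\alpha s^{3/4},\qquad|e\cdot\xi|\le\alpha s,\qquad|n-e|\le s^{2/5}. \tag{B7}$$

Suppose it is on track at the start, $t=0$, of a unit window. Let $\xi^0$ solve $\dot\xi^0=-H(\bar x)\xi^0$ with $\xi^0(0)=\xi(0)$. The path $\hat x=\bar x+(1-t)\xi^0$ leads from the particle to $\bar x(1)$, with swim velocity $\hat u=\bar u-\xi^0+O(|\xi^0|^2)$. Since $p\cdot\xi^0$ is constant, its slack is $\hat s=[1+O(\alpha)]s$.

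If $s(0)\ge s_0$, steering puts the particle on track at $t=1$ with probability at least $c(\alpha,s_0)$. It remains to treat the limit $s\to0$. In that limit $\hat e=\hat u/|\hat u|=e+O(s^{3/4})$, and $\hat e$ and $\log\hat s$ are uniformly Lipschitz. Define a law $Q$ by adding to $n$ the drift

$$2D\beta\,[\hat e-(n\cdot\hat e)n],\qquad\beta=\frac{(d-1)v}{4\hat s}.$$

Under $Q$, $\zeta=1-n\cdot\hat e$ obeys Eq. (B3) with the extra drift $-2D\beta\zeta(2-\zeta)$. While $\zeta\le1$, the drift of $G=e^{\beta\zeta}$ is at most

$$\beta G(C-D\log G)\le\beta(C'-G).$$

Initially $G\le\exp(Cs^{-1/5})$. By optional stopping, $\zeta$ reaches $s^{3/4}$ with probability at most $[G(0)+C/s]\exp(-cs^{-1/4})\to0$. The same drift bound shows that $G(1)$ has bounded mean on the complementary event. Thus $\zeta(1)=O(s)$, where from now on the orders hold in $Q$-probability.

Integrating the equation for $\zeta$ and using $\sup\zeta\le s^{3/4}$ gives

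$$\sup_{t\le1}\left|\int_0^t\left(\frac{v\zeta}{\hat s}-1\right)dt'\right|=o(1). \tag{B8}$$

The orientation satisfies

$$dn=[2D\beta(\hat e-n+\zeta n)-(d-1)Dn]\,dt+dM',$$

with $\langle M'\rangle=O(1)$. Hence $\int_0^t\beta(n-\hat e)\,dt'=O(1)$ uniformly in $t$. Integration by parts gives $\int_0^t(vn-\hat u)\,dt'=O(s)$, and Gronwall's inequality gives $x-\hat x=O(s)$. For the component along $p$,

$$\frac d{dt}\,p\cdot(x-\hat x)=|p|\left[\hat s-v\zeta+O(s^{9/8})\right].$$

By Eq. (B8) and another integration by parts, $e\cdot(x-\hat x)=o(s)$. The particle is therefore on track at $t=1$ with $Q$-probability tending to one.

By Girsanov's theorem [12], the log-likelihood ratio of $Q$ to the true law is $\int D\beta^2\zeta(2-\zeta)\,dt$ plus a martingale of size $O(s^{-1/2})$. By Eq. (B8), it equals $(1+o(1))\kappa v\int dt/\hat s$. For $s_0$ small enough, the true probability of ending the window on track is thus at least $\exp[-(1+C\alpha)\kappa v\int dt/s]$.

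The two ends of the path are handled by steering, and Eq. (A6) bounds the number of windows with $s\ge s_0$. Multiplying over windows gives a crossing probability at least $c(\alpha)e^{-(1+C\alpha)\kappa vI}$. Equation (A2), with $\epsilon\to0$ and then $\alpha\to0$, completes the proof of Eq. (4).

## Appendix C: Computation of the crossing time at a bottleneck

In this Appendix $\epsilon=v-v_*$. The estimates below show that $v_c=v_*$.

*Lower bounds.* Let $\phi$ be the signed distance to $\Gamma$, and let $h$ be the distance from the nearest point of $\Gamma$ to $x^*$. Condition 3 gives $\nu(x^*)=n^*$, so $\nu\cdot H\nu=O(h)$ on $\Gamma$. Near $\Gamma$, any path with $|u|\le v$ therefore satisfies

$$\dot\phi\le\epsilon-ch^2+C|\phi|h+C\phi^2\le\epsilon+C'\phi^2-c'h^2. \tag{C1}$$

No crossing is possible for $\epsilon<0$.

For $\epsilon>0$, fix a large $K$. Every crossing contains an interval $J$ in which $\phi$ goes from $-K\sqrt\epsilon$ to $K\sqrt\epsilon$ and stays between these values. There $\dot\phi\le C_K\epsilon$, so $J$ is long. On each unit subinterval, Eq. (C1) gives $\int h^2dt=O(\sqrt\epsilon)$. Since $h$ is Lipschitz in time, the path stays within $o(1)$ of $x^*$ throughout $J$.

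On the first and last unit subintervals the net change of $\phi$ is nonnegative, so there $\int h^2dt=O(\epsilon)$. Put $Z=[U-U(x^*)]/v_*$, which equals $\phi+O(|x-x^*|^2)$. It follows that $Z$ runs from $-K\sqrt\epsilon+O(\epsilon)$ to $K\sqrt\epsilon+O(\epsilon)$ within $J$.

For any $b'>b$, condition 1 gives $F\ge v_*-b'Z^2$ near $x^*$. Put $g=\epsilon+b'Z^2$. Whenever $\dot Z>0$, the inequality $\dot U\le F(|u|-F)$ gives $\dot Z\le(1+o(1))(g-s)$. Since $s(g-s)\le g^2/4$,

$$1\ge(1-o(1))\frac{\dot Z}{g},\qquad\frac1s\ge(4-o(1))\frac{\dot Z}{g^2}.$$

We integrate, and let $\epsilon\to0$, then $K\to\infty$ and $b'\to b$:

$$|J|\ge(1-o(1))\frac{\pi}{\sqrt{b\epsilon}},\qquad I\ge(1-o(1))\frac{2\pi}{\sqrt b\,\epsilon^{3/2}}. \tag{C2}$$

If an RTP stays within $o(1)$ of $x^*$ for a unit window, Eq. (1) forces $\int(1-n\cdot n^*)\,dt=o(1)$. Given a tumble in the window, the first new run contributes to this integral a positive random variable whose law depends neither on $\epsilon$ nor on the initial state. The probability of staying is therefore at most $e^{-\gamma}+o(1)$ per window. Equations (C2) and (A3) give the lower bound in Eq. (6).

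*Upper bound for the ABP.* Let $y^*(z)$ minimize $q(z,\cdot)$, and put $\varrho^2=\epsilon+bz^2$. If $x-x^*=O(\varrho)$ and $\dot x=O(\varrho^2)$, then

$$|u|=F+\dot z+O(\varrho^3). \tag{C3}$$

Follow the line $y=y^*(z)$ from $z=-r$ to $z=r$ with $\dot z=\varrho^2/2$, where $r$ is small and fixed. The slack is $\varrho^2/2+O(\varrho^3)$. Condition 2 completes this path at a bounded cost. Hence $v_c=v_*$ and

$$I\le\int_{-\infty}^{\infty}\frac{4\,dz}{(\epsilon+bz^2)^2}+O(1/\epsilon)=\frac{2\pi}{\sqrt b\,\epsilon^{3/2}}+O(1/\epsilon).$$

With Eqs. (4) and (C2), this proves Eq. (5).

*Upper bound for the RTP.* Fix a small $\alpha$, and then $r$ so small that $\varrho\log(1/\varrho)\le\alpha^2$ for $|z|\le2r$. Steer the particle close to $(-r,y^*(-r))$.

Suppose a run starts at $z_0$ with $|y-y^*(z_0)|\le\varrho$, where $\varrho=\varrho(z_0)$. Require its duration to lie in $[\alpha/\varrho,\alpha/\varrho+1]$. Require its direction to be near $n^*$, with transverse part $vn_\perp=H(x^*)y^*(z_0)+O(\varrho^2)$. These requirements have probability at least $c\varrho^{2(d-1)}e^{-\gamma\alpha/\varrho}$. During the run,

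$$\dot z=O(\varrho^2),\qquad\dot y=-H(x^*)[y-y^*(z_0)]+O(\varrho^2).$$

After a time $O(\log(1/\varrho))$ we have $y=y^*(z_0)+O(\varrho^2)$ and $\dot x=O(\varrho^2)$. Equation (C3) then gives $\dot z=[1+O(\alpha)]\varrho^2$. The run advances $z$ by $[1+O(\alpha)]\alpha\varrho$ and ends with $y-y^*(z)=O(\alpha\varrho)$, so the construction can be repeated.

Reaching $z=r$ takes $O(\alpha^{-1}\log(1/\epsilon))$ runs and a total time $[1+O(\alpha)]\pi/\sqrt{b\epsilon}$. Steering finishes the crossing. Equation (A2) gives

$$\log\tau\le(1+C\alpha)\frac{\pi\gamma}{\sqrt{b\epsilon}}+C(\alpha)\log^2\epsilon,$$

which proves Eq. (6).

*Stability.* Conditions 1 and 2 persist under small smooth changes of $U$. Move $\Gamma$ rigidly so that it passes through the new $x^*$ with normal $n^*$. On $\Gamma$, the function $\nu\cdot\nabla U$ touches $F$ from below at $x^*$, so it is stationary there. Its Hessian remains positive, and condition 3 persists.

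## Appendix D: Computation of the crossing time in the traverse class

By Eq. (3), $v_c$ depends continuously on $\nabla U$. Condition (7) is therefore stable under small smooth changes of $U$. Condition (G) is generic by Thom's transversality theorem [13]: each time derivative of $n\cdot\dot x=0$ constrains a new derivative of $U$, while only the $2d$ parameters $(x,n,v)$ are free.

*Structure of the optimal path.* Call a unit window quiet if $\max s\le s_0$ and $\int|\dot x|^2dt\le\omega$ on it. Take $\omega$, $s_0$ and $\epsilon$ small.

By Eq. (A4), $\dot x$ and $\dot e$ are uniformly Lipschitz. On a quiet window $\dot x$ is therefore uniformly small. It follows that $ve$ is close to the nearly constant vector $\nabla U(x)$, so $\dot e$ is uniformly small too. Thus $F$ is close to $v_c$, and $\nabla F$ is close to $He=\lambda e+\dot e$. Condition (7) now gives $|\lambda|\ge c$. Since $\dot s=-\lambda s/2$, the slack grows or decays exponentially along each stretch of consecutive quiet windows, and $\int s\,dt\le Cs_0$ over the whole stretch.

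Let $N$ be the number of windows that are not quiet. Let $N_1$ count those with $\max s>s_0$, together with the final incomplete window. Equation (A4) gives $|\dot x|^2=(v-s)s-\dot U$. Hence

$$\omega(N-N_1)\le\int|\dot x|^2dt\le C+v^2N_1+Cs_0(N+1).$$

Choose $s_0$ so that $Cs_0\le\omega/2$. By Eq. (A6), $N$ is then bounded independently of $\epsilon$. The path thus consists of boundedly many unit windows and exponential stretches, and

$$I=\int\frac{dt}s\le\frac C{s_{\min}},\qquad\int\frac{dt}{\sqrt s}\le\frac C{\sqrt{s_{\min}}}. \tag{D1}$$

*The VFT law.* The optimal path at speed $v$ is admissible at speed $v+h$, so $I(v+h)\le\int dt/(s+h)$. Wherever the monotone function $I$ is differentiable,

$$-I'(v)\ge\int\frac{dt}{s^2}\ge\frac c{s_{\min}^2}\ge c'I^2.$$

Integrating $(1/I)'\ge c'$ from $v_c$ gives $I\le C/\epsilon$. With Eqs. (4) and (A5), this proves Eq. (8). It also shows that $s_{\min}\ge c\epsilon$.

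*Upper bound for the RTP.* Cut the optimal path into intervals of length $\ell=\alpha\sqrt s$, with $\alpha$ small and fixed. By Eq. (D1), there are at most $C\epsilon^{-1/2}$ of them.

Suppose that the error $\xi=x-\bar x$ satisfies $|\xi_0|\le\ell s/4$ at the start of an interval. The vector $w=\ell^{-1}(\int\bar u\,dt-\xi_0)$ obeys $v-2s\le|w|\le v$. Write $w=v(n_++n_-)/2$ with unit vectors $n_\pm$, so that $|vn_\pm-\bar u|\le C\sqrt s$. Run along each of them for a time $\ell/2$.

Then $|\xi|\le C\ell\sqrt s$ throughout the interval. The final error comes only from the force difference, and is at most $C\ell^2\sqrt s=C\alpha\ell s\le\ell s/16$. Errors of size $c\ell s$ in the two tumble times and directions add at most $\ell s/16$, so the hypothesis holds for the next interval. Each interval thus succeeds with probability at least $\epsilon^C$. Equation (A2) gives the upper bound in Eq. (9).

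*Every crossing contains a traverse.* We claim that there are constants $K,\omega>0$ such that, for small $\epsilon$, every crossing with $|u|\le v$ satisfies

$$s\le K\epsilon,\qquad|u\cdot\dot x|\le K\sqrt\epsilon,\qquad|\dot x|\ge\omega \tag{D2}$$

on a set of times of positive measure.

Suppose not. Wherever $|u\cdot\dot x|>K\sqrt\epsilon$, change the timing of the path so that $\dot x$ is multiplied by $1\mp\sqrt\epsilon$. With the appropriate sign, this lowers $|u|^2$ by at least $(2K-C)\epsilon$. For large $K$, almost every time now has either $s\ge cK\epsilon$, or both $s\le K\epsilon$ and $|\dot x|<\omega$.

By condition (7), there is a smooth vector field $V$ with $V\cdot\nabla F=-3$ near $\{F=v_c\}$. Replace $x$ by $x+\epsilon V(x)$. This changes $u$ by

$$\epsilon\,[(\dot x\cdot\nabla)V+HV]+O(\epsilon^2).$$

At times of the first kind the slack falls by at most $C\epsilon$, with $C$ independent of $K$. At times of the second kind $u=\nabla U+O(\omega)$, so $|u|$ changes by $\epsilon[V\cdot\nabla F+O(\omega)+o(1)]\le-2\epsilon$. For small $\omega$ and large $K$, the new crossing has $|u|\le v-2\epsilon<v_c$ throughout. This contradicts Eq. (3).

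*Lower bound for the RTP.* Smooth an RTP crossing as in Appendix B, with $\eta$ small and fixed. By Eqs. (B2) and (D2), some window has $\Delta\le C\epsilon$ and contains a time at which the smoothed path satisfies $|\dot x|\ge\omega$ and $e\cdot\dot x=O(\sqrt\epsilon)$.

On this window $\max|\dot e|\ge c$. Otherwise, along a sequence $\epsilon\to0$, the windows would converge to a nonconstant solution of $\dot x=v_ce-\nabla U$ with constant $e$, with $He=\lambda e$, and with $e\cdot\dot x=0$ at one time. Since $d(e\cdot\dot x)/dt=-\lambda\,e\cdot\dot x$, this solution would have $e\cdot\dot x\equiv0$, contrary to (G).

As $\dot e$ is uniformly Lipschitz, $|e(t)-e(t')|\ge c|t-t'|$ on a subinterval of fixed length. If this subinterval consists of $m$ runs of lengths $\ell_i$, Eq. (B1) gives

$$C\epsilon\ge\int|n-e|^2dt\ge c\sum_i\ell_i^3\ge\frac{c'}{m^2}.$$

The window therefore contains at least $m_0=\lfloor c\epsilon^{-1/2}\rfloor$ tumbles. This event has probability at most

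$$\frac{(\gamma\eta)^{m_0}}{m_0!}\le\exp\left[-c\,\epsilon^{-1/2}\log(1/\epsilon)\right].$$

Equation (A3) gives the lower bound in Eq. (9).
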